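# Envy-Freeness and Efficiency in Metric Matching with Ordinal Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-sided matching in the *metric distortion* setting. There are $n$ agents and $n$ items in an unknown metric space, a mechanism sees only how each agent ranks the items, and the goal is to minimize the total distance between matched pairs. The standard fairness requirement for a lottery over matchings is *envy-freeness*. The best distortion known for an envy-free mechanism is that of probabilistic serial, which was recently shown to be $\Theta((10/9)^{n/2})$.

We settle whether envy-freeness forces exponential distortion. On its own it does not: we give a polynomial-time envy-free mechanism with distortion $2^{O(\sqrt n\log n)}$. Together with efficiency it does: every envy-free mechanism that is efficient under stochastic dominance has distortion $\Omega((10/9)^{n/2})$, so probabilistic serial is optimal in this class up to a constant factor.

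## 1 Introduction

A basic task in market design is to assign indivisible items to agents without money, using only the agents' rankings. Since two agents may want the same item, fairness calls for a lottery. The usual requirement is that the lottery be *envy-free*: no agent prefers the random item of another agent to his own, whatever cardinal costs lie behind his ranking.

In this paper, we ask what this requirement costs when the rankings come from distances, as when students rank schools by proximity. A mechanism has *distortion* $\alpha$ if its expected total distance is at most $\alpha$ times the optimum in every metric consistent with the rankings. Without fairness constraints, sublinear distortion is achievable [CHH+26].

Much less is known for envy-free mechanisms. The uniformly random matching is envy-free but has unbounded distortion. The canonical envy-free mechanism is *probabilistic serial* (PS) [BM01], and Charikar, Haqi, Hastings, Huang and Ramakrishnan [CHH+26] recently proved that its distortion is $\Theta((10/9)^{n/2})$. To our knowledge, no better bound is known for any envy-free mechanism. They also note that their $2^{\Omega(\sqrt{\log n})}$ lower bound for truthful mechanisms carries over to envy-free ones.

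This leaves two questions. Is exponential distortion unavoidable under envy-freeness? And can one improve on PS while keeping its other main property, efficiency under stochastic dominance (*SD-efficiency*)?

### 1.1 Our contributions

We answer both questions.

1) We give an envy-free mechanism with distortion $2^{O(\sqrt n\log n)}$ that runs in polynomial time (Theorem 4.1).

2) We prove that every SD-efficient envy-free mechanism has distortion $\Omega((10/9)^{n/2})$ (Theorem 5.1). Hence the optimal distortion in this class is $\Theta((10/9)^{n/2})$.

Thus, an envy-free mechanism can have subexponential distortion, but only by sometimes returning a lottery that all agents would agree to replace. We now describe the ideas behind these results.

**Menus and prices (Section 3).** Draw a random set of items, called a *menu*, and let every agent pick his favorite item from it. If each item is picked once in expectation, the resulting probabilities are envy-free. PS is the special case where the menus are nested. We allow arbitrary menus. By duality, it then suffices to show that for *every* vector of item prices, some menu has small distance plus net price.

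**Envy-free mechanisms (Section 4).** Suppose some prices admit no such menu. By stopping PS just before it ends, we find an almost optimal menu containing two nearby items with very different prices. No deletion of items from this menu can save much in price, and we exploit this in two ways.

- Deleting the most expensive items of a large ball shows that the maximum price keeps rising as the radius grows. This produces about $\sqrt n$ disjoint price bands.
- Deleting items along short steps of increasing price shows that each band contains more than $\sqrt n$ items.

There are only $n$ items, which is a contradiction.

Our bound is asymptotic, and we have not optimized its large constants. We do not determine the optimal distortion of envy-free mechanisms without efficiency. In particular, we leave open whether it is polynomial.

**Efficient envy-free mechanisms (Section 5).** Our lower bound uses the layered construction that [CHH+26] devised for PS. Envy-freeness and SD-efficiency do not determine the PS assignment in general [BM01, HHK+14], so their analysis does not apply directly. The main step is to rule out assignments in which a displaced agent falls back to an earlier layer.

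### 1.2 Other related work

Caragiannis et al. [CFF+24] showed that serial dictatorship has distortion $2^n-1$ and that random serial dictatorship, which is not envy-free, has distortion $O(n)$. Anari, Charikar and Ramakrishnan [ACR23] gave a deterministic mechanism with distortion $O(n^2)$ and an $\Omega(\log n)$ lower bound for all mechanisms.

The closest work to ours is [CHH+26]. Besides the results above, it gives a mechanism with distortion $O(n^{\log_4 3})$, and shows that a truncated and rescaled version of PS has distortion $O(n)$. Neither is designed to be envy-free. It also proves that deterministic truthful Pareto-optimal mechanisms have distortion at least $2^n-1$; Theorem 5.1 is a counterpart of this result for envy-freeness. We use their bound on the early cost of PS (Lemma 4.3). The quality of PS and of envy-free lotteries under non-metric utilities is studied in [ACF+15, GTV25].

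Optimizing over distributions of menus, and pricing the items by duality, is a familiar technique in revenue management [LvR08] and in large-market allocation [AS16]. Lemma 4.5 uses region growing in the style of [LR99].

## 2 Preliminaries

We have a set $A$ of $n$ agents and a set $B$ of $n$ items. Each agent $a$ has a strict ranking $\succ_a$ of $B$, and the tuple of rankings is called a *profile*. A *prefix* of $a$ is a set consisting of his top $k$ items, for some $k\ge1$. A metric $d$ on $A\cup B$, in which distinct points may be at distance $0$, is *consistent* with the profile if $b\succ_a b'$ implies $d(a,b)\le d(a,b')$.

A *random assignment* is a doubly stochastic matrix $x=(x_{ab})$. By the Birkhoff–von Neumann theorem, it can be implemented by a lottery over perfect matchings. We write $x_a(W)=\sum_{b\in W}x_{ab}$ and $\mathrm{cost}_d(x)=\sum_{a,b}x_{ab}\,d(a,b)$, and let $\mathrm{OPT}(d)$ be the minimum cost of a perfect matching.

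A *mechanism* maps profiles to random assignments. It has *distortion* at most $\alpha$ if its output $x$ satisfies $\mathrm{cost}_d(x)\le\alpha\cdot\mathrm{OPT}(d)$ for every profile and every consistent $d$.

**Definition 2.1.** A random assignment $x$ is:

- *envy-free* if $x_a(W)\ge x_{a'}(W)$ for all agents $a,a'$ and every prefix $W$ of $a$;
- *SD-efficient* if no random assignment $x'\ne x$ satisfies $x'_a(W)\ge x_a(W)$ for every agent $a$ and every prefix $W$ of $a$.

A mechanism has one of these properties if all its outputs do.

**Probabilistic serial.** During the time interval $[0,1)$, every agent eats at unit speed from his favorite item that is not yet fully eaten. PS outputs the amounts eaten.

We use the following known results.

**Theorem 2.2.**

(i) [BM01] PS is envy-free and SD-efficient. A random assignment $x$ is SD-efficient if and only if there is a linear order $<$ on $B$ such that $x_{ab}>0$ and $b'\succ_a b$ imply $b'<b$.

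(ii) [CHH+26] The distortion of PS is $\Theta((10/9)^{n/2})$.

(iii) [ACR23] There is a deterministic polynomial-time mechanism, RepMatch, that outputs a perfect matching and has distortion at most $2n^2$.

## 3 Menus and prices

A *menu* is a nonempty set $M\subseteq B$. Let $c_M(a)$ denote the favorite item of agent $a$ in $M$. Several agents may choose the same item.

**Definition 3.1.** A distribution over menus is *clearing* if $\sum_{a}\Pr[c_M(a)=b]=1$ for every item $b$.

**Lemma 3.2.** For every clearing distribution, $x_{ab}:=\Pr[c_M(a)=b]$ is an envy-free random assignment.

*Proof.* The matrix is doubly stochastic by definition. Let $W$ be a prefix of $a$. If $c_M(a')\in W$, then $M$ meets $W$, so $c_M(a)\in W$. Hence $x_a(W)\ge x_{a'}(W)$. ∎

Given a metric $d$, let $D(M)=\sum_a d(a,c_M(a))$. The assignment in Lemma 3.2 has cost $\mathbf E[D(M)]$. Given also *prices* $p\in\mathbb R^B$, define
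$$\mathrm{val}(M)=D(M)+\sum_{a\in A}p(c_M(a))-\sum_{b\in B}p(b).$$

**Lemma 3.3.** If for every $p$ some menu has $\mathrm{val}(M)\le\alpha$, then some clearing distribution has $\mathbf E[D(M)]\le\alpha$.

*Proof.* Minimizing $\mathbf E[D(M)]$ over clearing distributions is a linear program. It is feasible, since the uniform distribution over singleton menus is clearing. Dualizing the clearing constraints with multipliers $p$ shows that its optimum equals $\max_p\min_M\mathrm{val}(M)$. ∎

## 4 Envy-free mechanisms

We first replace the unknown metric by a single metric that can be computed from the profile. We then optimize over all envy-free assignments in that metric.

**Mechanism FairLP.** Let $N:A\to B$ be the matching returned by RepMatch. Let $\mathcal D$ be the set of consistent metrics $d$ with $d(a,N(a))\le1$ for all $a$. For $u,u'\in A\cup B$, define
$$d^*(u,u')=\sup_{d\in\mathcal D}d(u,u')\in[0,\infty].$$
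Among envy-free random assignments supported on pairs with $d^*(a,b)<\infty$, output one that minimizes $\mathrm{cost}_{d^*}$.

**Theorem 4.1.** FairLP is an envy-free polynomial-time mechanism with distortion $2^{O(\sqrt n\log n)}$.

The heart of the proof is the following statement, which we prove in Section 4.1. Throughout, $Q=16n^4$ and $L=\lceil\sqrt n\rceil$.

**Theorem 4.2.** Let $d$ be a consistent metric, and let $N$ be a perfect matching with $d(a,N(a))\le1$ for all $a$. Then some clearing distribution has $\mathbf E[D(M)]\le Q^{5L+12}$.

*Proof of Theorem 4.1.* Each entry of $d^*$ is the value of a linear program of polynomial size, and the last step is one more such program. So the running time is polynomial.

The triangle inequality and consistency are preserved under suprema. Hence finiteness of $d^*$ is an equivalence relation on $A\cup B$; call its classes *blocks*. Each block contains $N(a)$ exactly when it contains $a$, so it has equally many agents and items. By consistency, every agent ranks the items of his own block above all others.

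Apply Theorem 4.2 and Lemma 3.2 to each block with the metric $d^*$, and combine the resulting assignments. There is no envy within a block. There is none across blocks either: a prefix of $a$ either lies inside his block, where outsiders receive nothing, or contains all its items, which $a$ receives with probability $1$. So the final program is feasible, and its solution $x$ has $\mathrm{cost}_{d^*}(x)\le nQ^{5L+12}$.

Now let $d$ be any consistent metric, and put $\kappa=\mathrm{cost}_d(N)\le2n^2\,\mathrm{OPT}(d)$. For every $\kappa'>\kappa$ we have $d/\kappa'\in\mathcal D$. Hence $d\le\kappa d^*$ wherever $d^*$ is finite, and
$$\mathrm{cost}_d(x)\le\kappa\cdot\mathrm{cost}_{d^*}(x)\le2n^3Q^{5L+12}\cdot\mathrm{OPT}(d).\qquad∎$$

### 4.1 Proof of Theorem 4.2

The case $n=1$ is trivial, so let $n\ge2$. By Lemma 3.3, it suffices to fix prices $p$ and show that $v:=\min_M\mathrm{val}(M)$ is at most $Q^{5L+12}$. Suppose for a contradiction that $v>Q^{5L+12}$. Set
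$$K=Q^{L+3},\qquad \tau=\frac1{8n^2K},\qquad \rho=4n^3,\qquad r_\ell=\frac{2n^2}{\tau^2}\,Q^\ell\quad(0\le\ell\le2L).$$
Since $r_0=128n^6K^2$ and $512n^7\le Q^3$, we have
$$r_0\ge n\rho,\qquad r_0-2\rho\ge n\Bigl(1+\frac n{\tau^2}\Bigr),\qquad v>\frac{4n}\tau,\qquad v>4Kn\,r_{2L}. \tag{1}$$

**An almost optimal menu.** Let $M_t$ be the set of items not fully eaten at time $t<1$ in PS, so that agent $a$ is eating $c_{M_t}(a)$ at time $t$. Let $C(t)=\int_0^tD(M_s)\,ds$. The next lemma is a form of the rate inequality of [CHH+26]. For completeness, we prove it in Appendix A.

**Lemma 4.3.** For all $t<1$, we have $C(t)\le n/(1-t)$ and $D(M_t)\le n/(1-t)^2$.

**Lemma 4.4.** There are a number $\delta\ge v$, a menu $M$, and an item $y\in M$ such that:

(i) $\mathrm{val}(M)\le v+\delta/(4K)$;

(ii) $d(a,c_M(a))\le\rho$ for every agent $a$, and every item of $M\setminus\{y\}$ is chosen by some agent;

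(iii) some item of $M$ within distance $r_0$ of $y$ has price at least $p(y)+\delta$.

*Proof.* Let $\delta=p(b^+)-p(b^-)$ be the largest price difference between two items at distance at most $r_0-2\rho$. Run PS until time $1-\tau$, and let $e_b\le1$ be the amount of $b$ eaten.

Form a graph on the items by joining $b$ to $N(a)$ whenever $a$ has eaten a positive amount of $b$. By Lemma 4.3, each edge has length at most $1+n/\tau^2$. So by (1), prices within a connected component $U$ differ by at most $\delta$.

The items of $U$ are eaten only by the agents $a$ with $N(a)\in U$, and these agents eat nothing else. Hence $\sum_{b\in U}(e_b-(1-\tau))=0$. Subtracting the smallest price in $U$ from all its prices, and using $e_b-(1-\tau)\le\tau$, gives
$$\sum_{b\in U}p(b)\bigl(e_b-(1-\tau)\bigr)\le|U|\,\tau\delta.$$
Summing over components,
$$\int_0^{1-\tau}\mathrm{val}(M_t)\,dt=C(1-\tau)+\sum_bp(b)\bigl(e_b-(1-\tau)\bigr)\le\frac n\tau+n\tau\delta .$$
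Since $(1-\tau)v\ge v/2$ and $n/\tau\le v/4$, we obtain
$$0\le\int_0^{1-\tau}\bigl(\mathrm{val}(M_t)-v\bigr)\,dt\le n\tau\delta-\frac v4. \tag{2}$$
In particular, $\delta\ge v/(4n\tau)\ge v$.

At time $t_1=1-\frac1{2n}\le1-\tau$, the total uneaten amount is $\frac12$, so at least half of $b^+$ has been eaten. Thus the times $t\le t_1$ at which someone is eating $b^+$ have measure at least $\frac1{2n}$. The integrand in (2) is nonnegative, so one such time $t$ satisfies
$$\mathrm{val}(M_t)\le v+2n^2\tau\delta=v+\frac\delta{4K}.$$
Let $a^+$ be an agent eating $b^+$ at this time. By Lemma 4.3, every agent is within distance $4n^3=\rho$ of his choice from $M_t$.

If $M_t$ contains an item within distance $2\rho$ of $b^-$ whose price is at most $p(b^-)$, call this item $y$ and let $M'=M_t$. Otherwise, let $y=b^-$ and $M'=M_t\cup\{y\}$.

In the second case, an agent who switches to $y$ is within distance $\rho$ of both $y$ and his old choice. His old choice is therefore within distance $2\rho$ of $b^-$, and so is more expensive than $y$. Thus a switch increases neither distance nor price, and $\mathrm{val}(M')\le\mathrm{val}(M_t)$. Agent $a^+$ does not switch, since otherwise $\mathrm{val}(M')\le\mathrm{val}(M_t)-\delta<v$.

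Finally, let $M$ consist of $y$ and the items that are chosen from $M'$. Passing to $M$ changes no choice, so (i) and (ii) hold. The item $b^+$ witnesses (iii). ∎

**Deleting items.** Fix $\delta$, $M$ and $y$ as in Lemma 4.4. Say that agent $a$ *occupies* $c_M(a)$. When we delete a set $S\subseteq M\setminus\{y\}$, each agent occupying an item of $S$ *moves* to his favorite item in $M\setminus S$, and all other agents stay put. We use two facts.

**(F1)** If the old item of a moving agent is within distance $R$ of some item of $M\setminus S$, then it is within distance $R+2\rho$ of his new item.

Indeed, by Lemma 4.4(ii) the agent is within distance $R+\rho$ of $M\setminus S$, and hence of his new item.

**(F2)** If each moving agent's new item is within distance $r_{2L}$ of his old item, then the total change in the prices of the agents' choices is greater than $-\delta/(2K)$.

Indeed, $\mathrm{val}(M\setminus S)\ge v\ge\mathrm{val}(M)-\delta/(4K)$, while $D$ increases by at most $nr_{2L}$, which is less than $\delta/(4K)$ by (1).

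For $0\le\ell\le2L$, let
$$P_\ell=\max\{p(b):b\in M,\ d(b,y)\le r_\ell\}.$$
By Lemma 4.4(iii), $P_\ell\ge p(y)+\delta$ for all $\ell$.

**Lemma 4.5.** For $0\le\ell<2L$, we have $P_{\ell+1}\ge P_\ell+\delta/Q$.

*Proof.* Let $R_i=4^ir_\ell$ and $\eta_i=4^i\delta/Q$, and suppose that $P_{\ell+1}<P_\ell+\eta_0$. Define
$$S_i=\{b\in M:\ d(b,y)\le R_i,\ p(b)\ge P_\ell-\eta_i\},$$
and let $n_i$ be the number of agents occupying items of $S_i$. An item attaining $P_\ell$ differs from $y$ and is therefore occupied, so $n_0\ge1$.

Let $i$ be the least index with $n_{i+1}\le\frac32n_i$. Then $(3/2)^i\le n_i\le n$, so $4^i\le n^4$. Consequently $R_{i+2}\le r_{\ell+1}$ and $\eta_{i+1}<\delta$. The latter shows that $y\notin S_{i+1}$.

Delete $S_{i+1}$, and apply (F1) with $y$ as the surviving item.

- Each of the $n_i$ agents occupying $S_i$ moves to an item within distance $2R_i+2\rho\le R_{i+1}$ of $y$. This item is not in $S_{i+1}$, so its price is below $P_\ell-\eta_{i+1}$. The agent's price drops by more than $\eta_{i+1}-\eta_i=3\eta_i$.
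- At most $n_i/2$ other agents move. Each ends within distance $2R_{i+1}+2\rho\le r_{\ell+1}$ of $y$, and so at a price below $P_\ell+\eta_0$. His price rises by at most $\eta_0+\eta_{i+1}\le5\eta_i$.

The total price change is at most $-n_i\eta_i/2\le-\delta/(2Q)\le-\delta/(2K)$. Every move has length at most $R_{i+1}+2\rho\le r_{2L}$, so this contradicts (F2). ∎

**Lemma 4.6.** For $0\le\ell\le2L-2$, more than $L$ items of $M$ have their price in $(P_\ell,P_{\ell+2}]$.

*Proof.* Suppose there are at most $L$ such items. We group the items into classes of almost equal price. We then find a deletion under which no agent moves to a higher class and some agent moves to a lower one.

*Classes.* Let $q_1<\dots<q_m$ be the distinct prices of the items of $M$ in $(P_\ell,P_{\ell+2}]$, and let $q_0=P_\ell$. Then $m\le\min\{L,n\}$. Call the differences $q_i-q_{i-1}$ *gaps*.

The $L+1$ intervals $(\delta Q^{-s-2},\,\delta Q^{-s-1}]$ for $s=1,\dots,L+1$ are disjoint, so one of them contains no gap. Write it as $(\eta,Q\eta]$. Then $\eta\ge\delta/K$ and $Q\eta\le\delta/Q^2$. Every gap is either at most $\eta$ or larger than $Q\eta$; call the latter gaps *wide*.

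For $b\in M$ with $p(b)\le P_{\ell+2}$, the *class* of $b$ is the number of wide gaps $q_i-q_{i-1}$ with $q_i\le p(b)$. Prices within one positive class differ by at most $n\eta$. An item costs more than $Q\eta$ above every item of lower class. The item $y$ has class $0$.

Let $r=r_{\ell+1}$, and let $b^*\in M$ satisfy $d(b^*,y)\le r$ and $p(b^*)=P_{\ell+1}$. By Lemma 4.5, some gap between $q_0$ and $p(b^*)$ is at least $\delta/(Qn)>Q\eta$. So $b^*$ has positive class, and in particular it is occupied.

*The sets to delete.* Let $\Delta_k=2r+2k\rho$. By (1), $\Delta_k\le3r$ for $k\le n+1$. Put $Z_0=\{y\}$. For $k=1,\dots,n$, let $Z_k$ be the set of items of class $k$ that are within distance $\Delta_k$ of some item of $Z_0\cup\dots\cup Z_{k-1}$. All these items are within distance $3nr$ of $y$. Let $T_k=\bigcup_{j\ge k}Z_j$.

For an agent $a$ occupying an item of $Z_k$ with $k\ge1$, let $c(a)$ be his favorite item in $M\setminus T_k$. By (F1) and the definition of $Z_k$,
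$$d(c_M(a),c(a))\le\Delta_k+2\rho=\Delta_{k+1}\le3r. \tag{3}$$
So $c(a)$ is within distance $3(n+1)r\le r_{\ell+2}$ of $y$, and it therefore has a class $k'$.

If $k'>k$, then $\Delta_{k+1}\le\Delta_{k'}$, and (3) gives $c(a)\in Z_{k'}\subseteq T_k$, which is impossible. So $k'\le k$. Say that $a$ *descends* if $k'<k$. If $a$ does not descend, then $c(a)$ has class $k$ but is not in $Z_k$, so it lies in no $Z_j$.

Some agent descends. To see this, let $k$ be the class of $b^*$, so that $b^*\in Z_k$, and let $a$ occupy $b^*$. Applying (F1) with $y$ shows that $c(a)$ is within distance $2r+2\rho=\Delta_1$ of $y$. If $c(a)$ had class $k$, it would belong to $Z_k$.

*The deletion.* Let $k$ be the largest index such that some agent occupying $Z_k$ descends, and delete $T_k$. An agent $a$ occupying $Z_k$ moves to $c(a)$ by definition. So does an agent $a$ occupying $Z_j$ with $j>k$: he does not descend, so $c(a)$ survives, and it is his favorite item even in the larger set $M\setminus T_j$.

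Thus no agent's price rises by more than $n\eta$, and some agent's price drops by more than $Q\eta$. The total price change is less than $(n^2-Q)\eta\le-\delta/K$. By (3), every move has length at most $3r\le r_{2L}$. This contradicts (F2). ∎

The $L$ intervals $(P_\ell,P_{\ell+2}]$ for $\ell=0,2,\dots,2L-2$ are disjoint. By Lemma 4.6, $M$ has more than $L^2\ge n$ items. This contradiction proves Theorem 4.2. ∎

## 5 Efficient envy-free mechanisms

Recall that PS is SD-efficient and envy-free. We now show that no mechanism with both properties improves on its distortion by more than a constant factor. In particular, FairLP cannot be SD-efficient for large $n$.

**Theorem 5.1.** Every SD-efficient envy-free mechanism has distortion $\Omega((10/9)^{n/2})$. Hence, by Theorem 2.2, the optimal distortion of such mechanisms is $\Theta((10/9)^{n/2})$.

*Proof.* Let $n=2k+1$ with $k\ge1$. For even $n$, we add a distant agent and item at a common location. By (a) below, they are matched with probability $1$ and play no further role.

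We follow the layered construction of [CHH+26]. There is an agent $s$ and an item $z$. For $j=1,\dots,k$, *layer $j$* has items $b_j,b'_j$, and their *owners* $a_j,a'_j$ are at the same locations as these items.

Join $s$ to $z$, $b_1$ and $b'_1$ by edges of length $1$. Join each item of layer $j$ to each item of layer $j+1$ by an edge of length $2^j$. Let $d$ be the shortest-path metric. Then $\mathrm{OPT}(d)=1$. An item of layer $j$ is at distance $|2^j-2^i|$ from the items of layer $i\ne j$. It is at distance $2^j$ both from $z$ and from the other item of its layer.

Let $\Lambda_j$ be the list $b_{j-1},b'_{j-1},\dots,b_1,b'_1$. The following rankings are consistent with $d$, where the remaining items are listed by distance and layer $k+1$ is omitted:
$$\begin{aligned}
s:&\quad b_1,\ b'_1,\ z,\ \dots\\
a_j:&\quad b_j,\ \Lambda_j,\ b_{j+1},\ b'_{j+1},\ z,\ \dots\\
a'_j:&\quad b'_j,\ \Lambda_j,\ b_j,\ b_{j+1},\ b'_{j+1},\ z,\ \dots
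\end{aligned}$$

Let $x$ be SD-efficient and envy-free, and let $<$ be the order given by Theorem 2.2(i). Say that $a$ *holds* $b$ if $x_{ab}>0$. An owner holds only his own item and items that come later in $<$. We first establish three facts about the support of $x$.

**(a)** *No agent holds an item that he ranks below $z$.*

Going backwards along $<$, every item after $z$ is held entirely by its owner, because all later items are already used up. An item that an agent holds and ranks below $z$ would come after $z$, and he would not be its owner.

**(b)** *If an agent of a layer above $j$ holds an item $b$ of a layer at most $j$, then $b=b'_j$, we have $b_j<b'_j$, and $a_j$ is the only non-owner holding $b_{j+1}$.*

Among the items of layers above $j$ that are not held entirely by their owners, let $f$ be the first in $<$. It exists by assumption. Agents of layers above $j$ hold items other than their own only after $f$, so $f<b$. For the same reason, any non-owner $g$ holding $f$ is not in a layer above $j$. By (a), $g$ is in layer $j$ and $f$ is in layer $j+1$.

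Suppose $f=b'_{j+1}$. Then $b_{j+1}<f$, so $a_{j+1}$ holds $b_{j+1}$ entirely. Agent $g$ then envies $a_{j+1}$ on his prefix ending at $b_{j+1}$. Hence $f=b_{j+1}$.

Every item that $g$ prefers to $f$ comes before $f$, so $b$ is not such an item. This forces $g=a_j$ and $b=b'_j$. Finally, $b_j<f<b'_j$.

**(c)** *Agent $a'_j$ does not hold $b_j$.*

Otherwise $b'_j<b_j$, and some non-owner holds $b'_j$. By (a), this non-owner either is in a higher layer or ranks $b_j$ above $b'_j$. In both cases $b_j<b'_j$, using (b) in the first case. This is a contradiction.

Now let $u_j=1-x_{a_jb_j}$ and $w_j=1-x_{a'_jb'_j}$. Put $\sigma_j=u_j+w_j$ and $\sigma_0=1$. The *parents* of layer $j$ are the agents of layer $j-1$, or just $s$ if $j=1$. Let $\nu_j\in\{1,2\}$ be their number. We prove the following by induction on $j$.

> $(H_j)$: No agent of a layer at least $j$ holds an item of a layer below $j$.

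Statement $(H_1)$ is vacuous. Assume $(H_1),\dots,(H_j)$. By these statements, (a) and (c), a parent $g$ of layer $j$ holds only his own item (if he has one), $b_j$, $b'_j$ and $z$. Let $\lambda_g=x_{gb'_j}+x_{gz}$.

Since $g$ does not envy $a_j$ on his prefix ending at $b_j$, we have $\lambda_g\le u_j$. Since $a_j$ does not envy $g$ on the prefix formed by $b_j$ and $\Lambda_j$, we have $\lambda_g\ge u_j$. By (a), (b) and (c), the parents are the only non-owners holding $b_j$. Hence $u_j=\sigma_{j-1}-\nu_ju_j$, that is,
$$u_j=\frac{\sigma_{j-1}}{\nu_j+1}. \tag{4}$$

Since $g$ does not envy $a'_j$ on his prefix ending at $b'_j$, we have $x_{gz}\le w_j$, and so $x_{gb'_j}\ge u_j-w_j$. Let $\beta_j$ be the amount of $b'_j$ held by agents of layers above $j$. Then $w_j\ge\nu_j(u_j-w_j)+\beta_j$, that is,
$$w_j\ge\frac{\nu_ju_j+\beta_j}{\nu_j+1}. \tag{5}$$

Suppose that $j<k$ and $(H_{j+1})$ fails. By (b), $\beta_j>0$, so (5) gives $w_j>u_j/2$. We compare two prefixes.

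- By $(H_j)$, (b) and (c), agent $a'_j$ receives exactly $1-w_j$ from his prefix ending at $b_{j+1}$. Agent $a_{j+1}$ receives at least $1-u_{j+1}$ from it. So $w_j\le u_{j+1}$.
- By (b), agent $a_{j+1}$ receives exactly $1-u_{j+1}$ from his prefix $\{b_{j+1},b_j\}$. Agent $a_j$ receives $1-u_j+u_{j+1}$ from it. So $u_{j+1}\le u_j/2$.

Together these give $w_j\le u_j/2$, a contradiction. This completes the induction.

Thus (4) and (5) hold for all $j\le k$. They give $\sigma_1\ge\frac34$, and $\sigma_j\ge\frac13(1+\frac23)\sigma_{j-1}=\frac59\sigma_{j-1}$ for $j\ge2$. By $(H_k)$, (a) and (c), the agents of layer $k$ hold only their own items and $z$. Therefore
$$\mathrm{cost}_d(x)\ge2^k\sigma_k\ge\frac32\Bigl(\frac{10}9\Bigr)^{k-1}.\qquad∎$$

## A Proof omitted from Section 4

*Proof of Lemma 4.3.* Fix $t<1$, and let $x^t_{ab}$ be the amount of $b$ eaten by $a$ up to time $t$. Let $\phi(u)=\min_{b\in M_t}d(u,b)$ for $u\in A\cup B$. This function is $1$-Lipschitz, and $\sum_a\phi(a)=D(M_t)$ by consistency.

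The function $\phi$ vanishes on $M_t$, and every other item is fully eaten. Hence
$$\sum_b\phi(b)=\sum_{a,b}x^t_{ab}\,\phi(b)\le\sum_{a,b}x^t_{ab}\bigl(\phi(a)+d(a,b)\bigr)=t\,D(M_t)+C(t).$$
Also $\phi(a)\le1+\phi(N(a))$ for every $a$, so $D(M_t)\le n+\sum_b\phi(b)$. Combining the two bounds gives
$$(1-t)\,D(M_t)\le n+C(t).$$

The function $C$ is continuous and piecewise linear, with derivative $D(M_t)$. So the last inequality says that $(1-t)(n+C(t))$ is nonincreasing. Thus $n+C(t)\le n/(1-t)$, and both claims follow. ∎
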